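\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[paper=a4paper,text={17cm,24cm},centering]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\one{{\mathbf 1}}
\def\nch{n^{\text{ch}}}
\def\keff{\kappa_{\text{eff}}}
\def\Peff{P^*_{\text{eff}}}
\def\Nexc{N^{\text{exc}}}
\def\U{{\cal U}}
\def\F{{\cal F}}
\def\B{{\cal B}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Darcy's law of yield stress fluids on a deep tree-like network:\\
from the first open channel to the Newtonian regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A yield stress fluid invades a porous medium channel by channel, which makes Darcy's law non-linear. For a binary tree of height $T$ with random thresholds, Schimmenti et al. [Phys. Rev. E {\bf 108}, L023102 (2023)] predicted the mean flow just above the onset, and Munier and Rosso [J. Stat. Mech. (2025) 013301] confirmed it numerically. We prove this prediction for thresholds with a bounded density of bounded support, and we determine the rest of the flow curve. In the window where the permeability saturates, the flow converges to a random function that solves an explicit non-linear equation on the tree. This gives the limiting permeability as a function of the number of open channels divided by $T$. We also obtain closed formulas for the pressure and the effective offset whose mean error is bounded uniformly in the height and in the flow rate. They show that the offset is, to leading order, linear in the logarithm of the flow.
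\end{abstract}


\section{Introduction}

For a Newtonian fluid, the flow rate $Q$ through a porous medium is proportional to the applied pressure $P$. This is Darcy's law~\cite{Darcy}, and in suitable units the coefficient is the permeability. A yield stress fluid behaves differently, because a throat conducts only when the pressure drop across it exceeds a threshold. Nothing flows up to some pressure $P_0$. Channels then open one after another, and the slope of the flow curve rises towards its Newtonian value~\cite{Roux,Liu}.

We study the pore-network model of Refs.~\cite{Schimmenti,MR}. The network is a binary tree with one inlet throat and $T$ levels, and its $2^{T-1}$ outlets are kept at zero pressure. A throat with end pressures $P$ and $P'$ carries the flow
\be
q=(P-P'-\tau)_+\,,
\label{eq:throat}
\ee
and the flow is conserved at the nodes. The thresholds $\tau$ are independent and identically distributed. {\em We assume throughout that they have a bounded density $p(\tau)$ with bounded support.} An example is the uniform law, a discretization of which is simulated in Ref.~\cite{MR}. The total flow is piece-wise linear, $Q_T(P)=\keff\,(P-\Peff)$, which defines the effective permeability $\keff$ and the effective offset $\Peff$. We call $\nch$ the number of open channels, that is, of outlets with a positive flow.

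The pressure $P_0$ is the ground state energy of a directed polymer on the tree~\cite{DerridaSpohn,Liu}. Two constants of that problem will appear:
\be
\gamma=\max_{\beta>0}\left[-\frac1\beta\ln\left(2\,\overline{e^{-\beta\tau}}\right)\right],
\label{eq:gamma}
\ee
and the maximizer $\beta_c$, which exists because $\tau$ has no atom. (The bar is the disorder average, and $\gamma$ is written $-v(\beta_c)$ in Ref.~\cite{MR}.) Schimmenti et al.~\cite{Schimmenti} argued that the first open channels are low-energy paths with small overlaps, and predicted that for fixed $x>0$ and $T\to\infty$,
\be
\overline{\nch(P_0+x)}\to e^{\beta_c x},\qquad
T\,\overline{Q_T(P_0+x)}\to\frac{e^{\beta_c x}-1}{\beta_c}.
\label{eq:prediction}
\ee
By extrapolation, they estimated that the permeability saturates near $P_0+\beta_c^{-1}\ln T$, with of the order of $T$ open channels. Munier and Rosso~\cite{MR} supported these predictions, and a geometric law for $\nch$, by exact simulations reaching $T=10^4$. Their data also suggest that $\overline{\keff}$ may tend to a function of $\nch/T$, and show $\Peff$ drifting slowly from $\gamma T$ towards $\overline\tau T$. More recent work has turned to other geometries~\cite{Abitbol}. To our knowledge, Eq.~(\ref{eq:prediction}) has not been proved, and neither the limiting function nor the law of the drift has been found.

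The goal of this paper is to settle these three questions. Theorem~\ref{th:onset} proves Eq.~(\ref{eq:prediction}), which concerns flows of order $1/T$. Theorem~\ref{th:crossover} gives the limit of the flow curve for flows up to order~$1$, where the channels interact and the random energy picture of Refs.~\cite{Schimmenti,MR} no longer applies. Theorem~\ref{th:global} gives the pressure and the offset for all $T$ and all $Q$, up to a bounded error.

We proceed as follows. Section~\ref{sec:basic} collects exact properties of the flow. Section~\ref{sec:reduction} reduces a deep tree to a short top part that feeds long disjoint channels. The three theorems are stated and proved in Section~\ref{sec:results}, and Section~\ref{sec:conclusion} concludes. Two technical estimates are proved in the appendices.


\section{Basic properties of the flow}
\label{sec:basic}

\subsection{Notation and choice of units}

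We label the throats by the vertices $u$ of an infinite binary tree. Its root $o$ is the inlet and has depth $|o|=1$. The network of height $T$ consists of the throats with $|u|\le T$, so that all heights share the same disorder. The ancestor of $u$ at depth $i$ is $u_i$, and $u\succeq w$ means that $u$ equals $w$ or descends from it. A channel is identified with its last throat $\alpha$. If $q_u$ is the flow in $u$, we set
\be
V(u)=\sum_{i\le|u|}\tau_{u_i},\qquad h(u)=\sum_{i\le|u|}q_{u_i}.
\ee
These are the polymer energy and the viscous pressure drop along the path to $u$.

The model is invariant under $\tau\to\beta_c(\tau-\gamma)$, $Q\to\beta_cQ$, $P\to\beta_c(P-\gamma T)$, which leaves $\keff$ and $\nch$ unchanged. {\em The three theorems are stated in the original units, and all derivations use these reduced units.} In reduced units, $\beta_c=1$, $\gamma=0$ and
\be
2\,\E[e^{-\tau}]=1,\qquad \E[\tau e^{-\tau}]=0,\qquad|\tau|\le K
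\label{eq:reduced}
\ee
for some $K\geq1$, where $\E$ also denotes the disorder average. We put $m_T=\frac32\ln T$. The letters $C,c$ stand for positive constants independent of $T$. We write $O_\P(1)$ for a tight sequence and $o_\P(1)$ for one that tends to zero in probability.

\subsection{Flow curve and pressure balance}

We have $Q_1(P)=(P-\tau_o)_+$, and conservation at the first node gives
\be
Q_{T+1}(P)=\left(Q_T^{(0)}+Q_T^{(1)}\right)\big(P-\tau_o-Q_{T+1}(P)\big),
\label{eq:recursion}
\ee
where the superscripts refer to the two sub-networks below the inlet. Where $Q_T^{(0)}+Q_T^{(1)}$ has slope $g'$, the function $Q_{T+1}$ has slope $g'/(1+g')$~\cite{MR}. By induction, every $q_u$ is non-decreasing in $P$, and $Q_T$ is convex with slope at most
\be
\kappa_T=\frac1{2-2^{1-T}}\,.
\ee
The inverse function $P_T(Q)$ starts from $P_T(0)=P_0=\min_\alpha V(\alpha)$, and
\be
R_T(Q)\equiv P_T(Q)-Q/\kappa_T\quad\text{is concave and non-decreasing.}
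\label{eq:R}
\ee
At a break point, we define $\keff$ as the left derivative.

Summing Eq.~(\ref{eq:throat}) along a channel gives the pressure balance
\be
V(\alpha)+h(\alpha)\ge P,\quad\text{with equality if $\alpha$ is open.}
\label{eq:balance}
\ee
The flow cannot increase along a path, so an open channel satisfies
\be
i\,q_{\alpha_i}\le P-V(\alpha)\qquad(1\le i\le T).
\label{eq:qbound}
\ee
In particular,
\be
\sum_uq_u^2=\sum_\alpha q_\alpha h(\alpha)\le\frac1T\sum_{\alpha\ \text{open}}\big(P-V(\alpha)\big)^2.
\label{eq:q2}
\ee

\subsection{Variational formulation}

Like other monotone networks~\cite{Millar}, the model obeys a minimum principle. Define the cost
\be
{\cal E}_T(Q)=\min\sum_{|u|\le T}\left(\tfrac12q_u^2+\tau_uq_u\right),
\ee
where the minimum is over non-negative conserved flows of total $Q$. The sum is strictly convex in the outlet flows, and its derivative with respect to $q_\alpha$ is $V(\alpha)+h(\alpha)$. Hence Eq.~(\ref{eq:balance}) is the optimality condition, with multiplier $P$. The physical flow is therefore the minimizer, and ${\cal E}_T'=P_T$. We shall work with the cost per unit flow,
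\be
A_T(Q)=\frac{{\cal E}_T(Q)}Q=\frac1Q\int_0^QP_T(Q')\,dQ',\qquad A_T(0)=P_0.
\ee
By Eq.~(\ref{eq:balance}), the flow $q_u(P)$ driven by a pressure $P$ costs $PQ_T(P)-\frac12\sum_uq_u(P)^2$. Since ${\cal E}_T$ lies above its tangents,
\be
A_T(Q)\ge P-\frac1{2Q}\sum_uq_u(P)^2\qquad\text{for all $P$ and all $Q>0$.}
\label{eq:tangent}
\ee

The argument of Dekking and Host~\cite{DH} for the ground state energy carries over to this cost.

\begin{lemma}\label{lem:DH}
Let $a$ be a median of $A_T(Q)$. Uniformly in $T\ge1$, $0\le Q\le2$ and $t\ge0$,
\[
\P\big(A_T(Q)>a+t\big)\le C\exp(-e^{ct}),\qquad\P\big(A_T(Q)<a-t\big)\le Ce^{-ct}.
\]
\end{lemma}

\begin{proof}
Deleting the last level of an optimal flow gives $A_T(Q)\le A_{T+1}(Q)+K$. Sending all the fluid into one sub-network gives $A_{T+1}(Q)\le K+1+\min(A_T^{(0)}(Q),A_T^{(1)}(Q))$. So $\Omega(x)=\P(A_T(Q)>x)$ obeys $\Omega(x+2K+1)\le\Omega(x)^2$. Iterating upward and downward from the median yields the two bounds.
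\end{proof}


\section{Reduction of a deep tree to disjoint channels}
\label{sec:reduction}

Schimmenti et al.~\cite{Schimmenti} proposed to prune the tree by keeping only the best path in each sub-tree below a fixed depth. We show that such a pruning is legitimate, at a depth that grows with $T$ and at pressures up to a multiple of $\ln T$ above $P_0$. The mechanism is the entropic repulsion that governs the genealogy of low-lying states at a bounded distance from the ground state~\cite{ABK,Madaule,Mallein}.

\subsection{Known facts on branching random walks}

Under Eq.~(\ref{eq:reduced}), $V$ is a non-lattice branching random walk in the so-called boundary case, with bounded steps. We use the following results.

\paragraph{Spinal decomposition.}
Fix a throat $w$ of depth $j$, and call the path leading to it the spine. Let $\tilde\P$ be the law under which the thresholds on the spine have density $2e^{-\tau}p(\tau)$, the others being unchanged. Then $S_i=V(w_i)$ is a centered random walk. For any non-negative $X(u)$ defined in a way that respects the symmetries of the tree~\cite{Lyons},
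\be
\E\sum_{|u|=j}X(u)=\tfrac12\,\tilde\E\left[e^{S_j}X(w)\right].
\label{eq:spine}
\ee
Applied to the outlets, and to the throats at which a path first goes below $-b\le0$, this gives
\be
\P(P_0\le x)\le e^x,\qquad\P\Big(\inf_uV(u)<-b\Big)\le e^{-b}.
\label{eq:crude}
\ee
The walk obeys the ballot estimate~\cite[Sec.~2.1]{Aidekon}: for $a,b\ge0$ and $n\geq 1$,
\be
\tilde\P\Big(a+\min_{i\le n}S_i\ge0,\ a+S_n\le b\Big)\le C(1+a)(1+b)^2n^{-3/2}.
\label{eq:ballot}
\ee

\paragraph{Ground state energy.}
Let $M_n$ be the minimal energy in a binary tree of height $n$ without inlet throat. Then $M_n-m_n$ converges in law~\cite[Theorem~1.1]{Aidekon}. The medians of $P_0$ are thus $m_T+O(1)$, and Lemma~\ref{lem:DH} with $Q=0$ gives
\be
\P(P_0>m_T+t)\le C\exp(-e^{ct})\qquad(t\geq0).
\label{eq:uppertail}
\ee
Chataignier and Luo~\cite[Theorem~1.1 and Corollary~1.5]{CL} proved that there is a constant $c_*>0$ such that, whenever $z_n\to\infty$ and $z_n'=o(\sqrt n)$,
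\be
\P(M_n<m_n-z)=(1+o(1))\,c_*ze^{-z}\quad\text{uniformly in $z\in[z_n,z_n']$.}
\label{eq:CL}
\ee

\paragraph{Derivative martingale.}
Almost surely, $\sum_{|u|=j}e^{-V(u)}$ tends to zero~\cite{Lyons}, and $\sum_{|u|=j}V(u)e^{-V(u)}$ has a finite positive limit~\cite{BK,Aidekon}. Applying this to each sub-tree defines the positive weights
\be
\mu(w)=c_*\lim_{j\to\infty}\sum_{u\succeq w,\ |u|=j}V(u)e^{-V(u)},\qquad Z\equiv\mu(o).
\label{eq:mu}
\ee
The weight of a throat is the sum of those of its two children. Up to a constant, $\mu$ is the critical Mandelbrot cascade measure~\cite{Barral}.

\subsection{Leading and exceptional channels}

From now on $T$ is large, and
\be
k=\lfloor T^{1/4}\rfloor,\qquad L=\ln^2T,\qquad\U=\{u:\ |u|=k,\ V(u)>L\}.
\ee
The event $\B$ that $V(u)\ge-L$ for all $|u|\le T$ has probability at least $1-e^{-L}$. We write $\F_j$ for the $\sigma$-algebra of the thresholds of depth at most $j$, and $M^w=\min_{\alpha\succeq w}V(\alpha)$. The {\em leader} of $u\in\U$ is the channel that achieves $M^u$.

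\paragraph{Energies of the leaders.}
Given $\F_k$, the variables $M^u-V(u)$ are independent copies of $M_{T-k}$. For $u\in\U$ we have $L<V(u)\le Kk$, and $m_T-m_{T-k}\to0$. Equation~(\ref{eq:CL}) therefore gives
\be
\P(M^u<m_T+y\,|\,\F_k)=(1+o(1))\,c_*V(u)e^{-V(u)}\,e^y,
\label{eq:leaders}
\ee
with a deterministic bound on the $o(1)$ that is uniform in $u\in\U$ and $|y|\le4\ln T$. These probabilities tend to zero uniformly. Moreover, for fixed $w$,
\be
c_*\sum_{u\in\U,\ u\succeq w}V(u)e^{-V(u)}\to\mu(w)\quad\text{in probability.}
\label{eq:ZT}
\ee
Indeed, by Eqs.~(\ref{eq:spine}) and~(\ref{eq:ballot}), the terms omitted from Eq.~(\ref{eq:mu}) contribute at most $CL^4k^{-3/2}$ in mean absolute value on $\B$. We denote by $Z_T$ the left-hand side of Eq.~(\ref{eq:ZT}) for $w=o$.

\paragraph{Other open channels.}
Fix a level $y$ with $|y|\le4\ln T$, and call a channel $\alpha$ {\em low} if $V(\alpha)<m_T+y$. Let $w_i$ be the sibling of $\alpha_{i+1}$. A low channel is {\em exceptional} if at least one of the following holds:
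\begin{enumerate}[label=(\roman*)]
\item $V(\alpha_i)\le L$ for some $k\le i\le T-k$;
\item a low channel passes through $w_i$ for some $k\le i<T-k$;
\item $|M^{w_i}-V(\alpha)|\le4kL/T$ for some $T-k\le i<T$.
\end{enumerate}
Let $\Nexc$ be the number of exceptional channels.

\begin{lemma}\label{lem:exc}
For $T$ large and all $|y|\le4\ln T$, we have $\E[\Nexc;\B]\le e^yT^{-1/9}$. On $\B$, at any pressure $P\le m_T+y$, every open channel is exceptional or is the leader of some $u\in\U$.
\end{lemma}

\begin{proof}
Apply Eq.~(\ref{eq:spine}) with $j=T$, retaining from $\B$ only the condition $\min_iS_i\ge-L$. A low spine has $e^{S_T}\le T^{3/2}e^y$ and $S_T\le L$. By the Markov property at time $i$ and Eq.~(\ref{eq:ballot}), case (i) contributes at most
\[
CT^{3/2}e^y\sum_{i=k}^{T-k}\frac{L^3}{i^{3/2}}\,\frac{L^3}{(T-i)^{3/2}}\le CL^6k^{-1/2}e^y.
\]
If (i) fails, then by Eq.~(\ref{eq:crude}) each $w_i$ in (ii) carries a low channel with conditional probability at most $e^{m_T+y-L}$. This case contributes at most $T^8e^{-L}e^y$. In (iii), $M^{w_i}$ contains the independent summand $\tau_{w_i}$, whose density is bounded. Given the spine, (iii) thus has probability at most $Ck^2L/T$, and by Eq.~(\ref{eq:ballot}) it contributes at most $CL^4k^2T^{-1}e^y$. The sum of the three bounds is less than $e^yT^{-1/9}$ for large $T$.

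Now let $\alpha$ be open and not exceptional. It is low by Eq.~(\ref{eq:balance}), so $\alpha_k\in\U$. Suppose that the leader $\alpha^*$ of $\alpha_k$ differs from $\alpha$. It is low as well, so it passes through some $w_i$ with $i\ge T-k$, and $M^{w_i}=V(\alpha^*)$. On $\B$ we have $P-V(\alpha)\le2L$, and Eqs.~(\ref{eq:balance}) and~(\ref{eq:qbound}) give
\[
0\le V(\alpha)-V(\alpha^*)\le h(\alpha^*)-h(\alpha)\le k\,q_{\alpha_{T-k}}\le4kL/T.
\]
This is case (iii), a contradiction.
\end{proof}

If $u\in\U$ has no exceptional channel below it, only its leader can be open, and Eq.~(\ref{eq:balance}) becomes $(T-k)q_u=(P-M^u-h(u))_+$. At most $\Nexc$ elements of $\U$ and $2\Nexc$ open channels are not covered by this formula, and each open channel carries at most $2L/T$. Let $\nch_w$ be the number of open channels through $w$. On $\B$, for $P\le m_T+y$ and $|w|\le k$, we obtain
\be
\begin{aligned}
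\nch_w&=\sum_{u\in\U,\ u\succeq w}\one_{\{P-M^u-h(u)>0\}}+O(\Nexc),\\
(T-k)\,q_w&=\sum_{u\in\U,\ u\succeq w}\big(P-M^u-h(u)\big)_++O(L\Nexc).
\end{aligned}
\label{eq:pruned}
\ee
The leaders interact only through the drop $h(u)$ accumulated in the top $k$ levels.


\section{Analysis of the model}
\label{sec:results}

We treat in turn flows of order $1/T$, flows up to order $1$, and arbitrary flows.

\subsection{Onset of the flow}

Let $Y$ be the Yule process of rate $\beta_c$: it starts from $Y(0)=1$ and jumps from $n$ to $n+1$ at rate $\beta_cn$.

\begin{theorem}\label{th:onset}
As $T\to\infty$, jointly for finitely many fixed $x>0$,
\[
\Big(\nch(P_0+x),\ T\,Q_T(P_0+x)\Big)\to\Big(Y(x),\ \int_0^xY(x')\,dx'\Big)\quad\text{in law.}
\]
In particular $\P(\nch(P_0+x)=n)\to e^{-\beta_cx}(1-e^{-\beta_cx})^{n-1}$. The means converge too, so Eq.~(\ref{eq:prediction}) holds.
\end{theorem}

\begin{proof}
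Consider the points $Z_Te^{M^u-m_T}$, $u\in\U$. They are independent given $\F_k$, and $\ln Z_T$ is tight. By Eq.~(\ref{eq:leaders}), each falls in $[0,t)$ with a uniformly small conditional probability, and the sum of these probabilities tends to $t$. The points therefore converge in law to a unit-rate Poisson process $\Gamma_1<\Gamma_2<\cdots$ on $[0,\infty)$.

Apply Lemma~\ref{lem:exc} at the level $y=\frac1{10}\ln T$. With probability tending to one, $\B$ holds, $\Nexc=0$ and $P_0+x\le m_T+y$. Then $P_0=\min_{u\in\U}M^u$, and Eq.~(\ref{eq:pruned}) is exact at $P=P_0+x$. Dropping $h(u)\geq 0$ from it shows that $TQ_T=O_\P(1)$, and hence $\max_{u\in\U}h(u)\le kQ_T=o_\P(1)$. It follows that
\[
\nch\to Y(x)\equiv\#\{i:\Gamma_i<\Gamma_1e^x\},\qquad
TQ_T\to\sum_i\Big(x-\ln\frac{\Gamma_i}{\Gamma_1}\Big)_+=\int_0^xY(x')\,dx'.
\]
Given the exponential variable $\Gamma_1$, the process $Y(x)-1$ is a Poisson process read at time $\Gamma_1(e^x-1)$. This is Kendall's representation of the Yule process~\cite{Kendall}, and averaging over $\Gamma_1$ gives the geometric law, of mean $e^x$.

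Appendix~\ref{app:UI} shows that $\nch(P_0+x)$ is uniformly integrable. So is $TQ_T(P_0+x)$, which is at most $x\,\nch$ by Eq.~(\ref{eq:qbound}). Both means therefore converge.
\end{proof}

\subsection{Saturation of the permeability}

\paragraph{The limiting network.}
When the flow is of order one, $h(u)$ can no longer be dropped. There are many leaders, and we shall see that those below a deep throat $w$ act together as an outlet with an exponential characteristic. For $\ell\ge1$ and real $y$, consider therefore the conserved flow on the first $\ell$ levels that solves
\be
q_w=\mu(w)\,e^{\,y-h(w)}\qquad\text{for all $|w|=\ell$,}
\label{eq:limit}
\ee
and call its total $F_\ell(y)$. This system is solved uniquely from the bottom up. One starts from the functions $\mu(w)e^y$ and alternates two operations: inserting a throat, which replaces $g$ by the solution $f$ of $f(y)=g(y-f(y))$, and adding the functions of two siblings.

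Both operations preserve the class of smooth, positive, increasing functions that satisfy
\be
f'\le f,\qquad\frac{f'^{\,3}}{f^2}\le f''\le f'.
\label{eq:class}
\ee
For the first, this follows from $f'=g'/(1+g')$ and $f''=g''/(1+g')^3$. For the second, the non-linear inequality follows from H\"older's inequality. Exponentials belong to the class, so $F_\ell$ does too, and $F_\ell'\le1$.

\begin{lemma}\label{lem:compare}
If a conserved flow of total $Q$ satisfies $q_w=\mu(w)e^{y-h(w)}+r_w$ for all $|w|=\ell$, then
\[
-\sum_w(-r_w)_+\le Q-F_\ell(y)\le\sum_w(r_w)_+.
\]
\end{lemma}

\begin{proof}
Let $\hat q$ solve Eq.~(\ref{eq:limit}), with drop $\hat h$. We show by induction from depth $\ell$ upward that $h(v)-q_v\ge\hat h(v)-\hat q_v$ implies $q_v-\hat q_v\le\sum_{w\succeq v}(r_w)_+$. This is clear if $q_v\le\hat q_v$. Otherwise $h(v)>\hat h(v)$. If $|v|=\ell$, this gives $q_v-\hat q_v\le r_v$. If $|v|<\ell$, both children satisfy the hypothesis, and we add their bounds. The hypothesis holds at $v=o$, which proves the upper bound. The lower bound is symmetric.
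\end{proof}

Since $\mu$ is additive, the solution with $\ell+1$ levels satisfies the equations with $\ell$ levels up to errors $r_w\le0$. Hence $F_{\ell+1}\le F_\ell$, and we may define
\be
F(y)=\lim_{\ell\to\infty}F_\ell(y).
\label{eq:F}
\ee
Because $0\le F_\ell''\le1$, the function $F$ is convex and continuously differentiable, and $F_\ell'\to F'$. It is a random traveling wave of Eq.~(\ref{eq:recursion}): by construction, $F(y)=(F^{(0)}+F^{(1)})(y-\tau_o-F(y))$.

\paragraph{Convergence of the flow curve.}

\begin{theorem}\label{th:crossover}
Let $P=\gamma T+\beta_c^{-1}\left(\frac52\ln T+y\right)$. As $T\to\infty$, in probability and locally uniformly in $y$,
\be
\beta_cQ_T(P)\to F(y),\qquad\frac{\nch(P)}T\to F(y),\qquad\keff(P)\to F'(y).
\label{eq:crossover}
\ee
If instead $y\to-\infty$ with $Te^y\to\infty$, then $e^{-y}\beta_cQ_T(P)$ and $e^{-y}\nch(P)/T$ both tend to $Z$ in probability.
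\end{theorem}

\begin{proof}
To treat both cases together, let $P=m_T+\ln\Lambda+y$, where $y$ is fixed, $\Lambda\to\infty$ and $\Lambda\le T$. For $u\in\U$ set $a_u=P-\max(M^u,m_T-3\ln T)$. By Eq.~(\ref{eq:crude}), with probability tending to one, $a_u=P-M^u$ for all $u$. By Eq.~(\ref{eq:leaders}),
\be
\P(a_u>t\,|\,\F_k)=(1+o(1))\,c_*V(u)e^{-V(u)}\Lambda e^{y-t}
\label{eq:au}
\ee
for $0\le t<3\ln T+\ln\Lambda+y$, and this probability vanishes for larger $t$.

{\em Step 1: law of large numbers.} Let $\phi(s)$ be $\one_{\{s>0\}}$ or $s_+$. For fixed $w$,
\be
\sup_{t\ge0}\bigg|\frac1\Lambda\sum_{u\in\U,\ u\succeq w}\phi(a_u-t)-\mu(w)e^{y-t}\bigg|=o_\P(1).
\label{eq:LLN}
\ee
Indeed, for fixed $t$ the conditional mean converges by Eqs.~(\ref{eq:au}) and~(\ref{eq:ZT}), and the conditional variance is $O(Z_T/\Lambda)$. The convergence is uniform because the sum is monotone in $t$ and the limit is continuous and vanishes at infinity.

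Equation~(\ref{eq:au}) also gives $\sum_u(a_u)_+^2=O_\P(\Lambda)$. Lemma~\ref{lem:exc} at the level $\ln\Lambda+y$ gives $L^2\Nexc=o_\P(\Lambda)$. Inserting both in Eq.~(\ref{eq:q2}), and using Eq.~(\ref{eq:pruned}) for the total flow, we find
\be
\sum_vq_v^2=O_\P(\Lambda/T),\qquad Q_T=O_\P(\Lambda/T).
\label{eq:energy}
\ee

{\em Step 2: the viscous drop occurs near the inlet.} Fix $\ell$, and put
\be
\Delta_u=h(u)-h(u_\ell),\qquad\omega_u=\frac{1+a_u}\Lambda\one_{\{a_u>0\}},\qquad X=\sum_{u\in\U}\omega_u\min(1,\Delta_u).
\label{eq:X}
\ee
Appendix~\ref{app:drop} deduces from Eqs.~(\ref{eq:au}) and~(\ref{eq:energy}) that
\be
\lim_{\ell\to\infty}\limsup_{T\to\infty}\P(X>\epsilon)=0\qquad\text{for every $\epsilon>0$.}
\label{eq:drop}
\ee

{\em Step 3: closing the equations.} Let $w=u_\ell$ and $0<\delta<1$. Since $h(u)=h(w)+\Delta_u$,
\begin{gather*}
0\le(a_u-h(w))_+-(a_u-h(u))_+\le\Lambda\omega_u\min(1,\Delta_u),\\
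\one_{\{a_u>h(w)+\delta\}}-\delta^{-1}\Lambda\omega_u\min(1,\Delta_u)\le\one_{\{a_u>h(u)\}}\le\one_{\{a_u>h(w)\}}.
\end{gather*}
We insert these bounds in Eq.~(\ref{eq:pruned}). Equation~(\ref{eq:LLN}) is uniform in $t$, so it applies at the random points $h(w)$ and $h(w)+\delta$. For fixed $\ell$ this gives
\begin{align}
\sum_{|w|=\ell}\Big|\frac T\Lambda q_w-\mu(w)e^{y-h(w)}\Big|&\le X+o_\P(1),\label{eq:closeq}\\
\sum_{|w|=\ell}\Big|\frac{\nch_w}\Lambda-\mu(w)e^{y-h(w)}\Big|&\le\delta Ze^y+\frac X\delta+o_\P(1).
\end{align}
Letting $T\to\infty$, then $\ell\to\infty$, then $\delta\to0$, we get $\nch-TQ_T=o_\P(\Lambda)$.

If $\Lambda/T\to0$, then $h(w)\le\ell Q_T=o_\P(1)$, and Eq.~(\ref{eq:closeq}) yields $TQ_T/\Lambda\to Ze^y$. This is the last assertion of the theorem.

If $\Lambda=T$, then Eq.~(\ref{eq:closeq}) and Lemma~\ref{lem:compare} give $|Q_T-F_\ell(y)|\le X+o_\P(1)$, so $Q_T\to F(y)$. The convergence of $Q_T$ and $\nch/T$ is locally uniform, because they are monotone in $y$ and $F$ is continuous. The slopes converge locally uniformly too, because $Q_T$ is convex and $F$ is continuously differentiable.
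\end{proof}

Since $P_0=\gamma T+\frac3{2\beta_c}\ln T+O_\P(1)$, the position of this window agrees with the estimate of Ref.~\cite{Schimmenti}.

\paragraph{Permeability as a function of the number of open channels.}
By Eq.~(\ref{eq:class}), $e^{-y}F(y)$ is non-increasing. Let $y\to-\infty$ so slowly with $T$ that $e^{-y}(Q_T-F(y))$ still tends to zero in probability. The last assertion of Theorem~\ref{th:crossover} then identifies the limit:
\be
F(y)\sim Ze^y\quad\text{as $y\to-\infty$, almost surely.}
\label{eq:Fsmall}
\ee
Being convex, $F$ is thus an increasing bijection from $\mathbb R$ onto $(0,\infty)$, and we can define
\be
\kappa_\infty(s)=F'\big(F^{-1}(s)\big),\qquad s>0.
\ee

\begin{corollary}\label{cor:kappa}
At any pressure for which $\nch/T\to s\in(0,\infty)$, the permeability $\keff$ tends to $\kappa_\infty(s)$ in probability and in mean. Almost surely, $\kappa_\infty$ is continuous and strictly increasing, $\kappa_\infty(s)\sim s$ as $s\to0$, and
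\be
\kappa_\infty(s)\le\frac s{1+2s}\,.
\label{eq:kbound}
\ee
\end{corollary}

\begin{proof}
By Eq.~(\ref{eq:crossover}) and the monotonicity of $\nch$, such a pressure has $y\to F^{-1}(s)$. This gives convergence in probability, and also in mean because $\keff\le1$. By convexity, Eq.~(\ref{eq:Fsmall}) implies $F'(y)\sim Ze^y$, so $\kappa_\infty(s)\sim s$.

The lower bound on $F_\ell''$ in Eq.~(\ref{eq:class}) says that $1/F_\ell'-1/F_\ell$ is non-increasing. Hence $1/\kappa_\infty(s)-1/s$ is non-increasing, and $\kappa_\infty$ is strictly increasing. Finally $\kappa_\infty\le\lim\kappa_T=\frac12$, so the limit of $1/\kappa_\infty(s)-1/s$ at infinity is at least $2$. This is Eq.~(\ref{eq:kbound}).
\end{proof}

The scaling curve suggested by the data of Ref.~\cite{MR} therefore exists, and equals $\overline{\kappa_\infty(s)}$.

\subsection{Pressure and offset at an arbitrary flow rate}

For $Q>0$, let $j=\min\big(T-1,\lfloor\log_2\max(1,\beta_cQ)\rfloor\big)$, and define
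\be
B_T(Q)=\overline\tau\,j+\gamma\,(T-j)+\frac3{2\beta_c}\ln(T-j)+\frac1{\beta_c}\ln\big[1+(T-j)\min(1,\beta_cQ)\big].
\label{eq:B}
\ee
The meaning of $j$ is simple. In the first $j$ levels the flow is strong, so it splits almost evenly and pays the average threshold. In the remaining $T-j$ levels it is weak enough to select low-energy paths.

\begin{theorem}\label{th:global}
There is a constant $C$, depending only on $p(\tau)$, such that for all $T\ge1$ and all imposed flows $Q>0$,
\be
\overline{\Big|P_T(Q)-\frac Q{\kappa_T}-B_T(Q)\Big|}\le C,\qquad
\overline{\big|\Peff-B_T(Q)\big|}\le C,\qquad
0\le\overline{\Big(\frac1{\keff}\Big)}-\frac1{\kappa_T}\le\frac CQ\,.
\label{eq:global}
\ee
\end{theorem}

\begin{proof}
We repeatedly use that $B_T$ changes by at most a constant when $Q$ is multiplied by a factor between $1$ and $2$.

{\em Step 1: flows $Q\le2$.} We claim that $A_T(Q)-m_T-\ln(1+TQ)$ is tight over all $T\ge1$ and $0<Q\le2$. It is bounded when $T$ is bounded. It thus suffices to consider sequences with $T\to\infty$ along which $Q$ converges and $TQ$ either stays bounded or diverges.

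If $TQ$ is bounded, sending all the fluid along the ground state gives $P_0\le A_T(Q)\le P_0+TQ/2$, which is enough. If $TQ\to\infty$, take $\Lambda=TQ/2$. Equations~(\ref{eq:tangent}) and~(\ref{eq:energy}) give $A_T(Q)\ge m_T+\ln\Lambda-O_\P(1)$. By Theorem~\ref{th:crossover}, the flow at the pressure $m_T+\ln\Lambda+y$ exceeds $Q$ with an asymptotic probability that tends to one as $y\to\infty$. Hence $A_T(Q)\le P_T(Q)\le m_T+\ln\Lambda+O_\P(1)$, which proves the claim.

The medians of $A_T(Q)$ are therefore within a constant of $B_T(Q)$, and Lemma~\ref{lem:DH} yields
\be
\E\big[(A_T(Q)-B_T(Q))^2\big]\le C\qquad(T\ge1,\ 0<Q\le2).
\label{eq:L2}
\ee

{\em Step 2: a linear lower bound on the cost.} For a network of height $n$, put $b_n=B_n(1)$ and $\eta=|A_n(1)-b_n|+|A_n(2)-b_n|$. By Eq.~(\ref{eq:L2}), $\E[\eta^2]\le C$. Since $A_n(1)\le P_n(1)\le2A_n(2)-A_n(1)$, we have $|P_n(1)-b_n|\le2\eta$. The slope of $P_n$ is at least $1$, so for every $q\ge0$,
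\be
{\cal E}_n(q)\ge{\cal E}_n(1)+(q-1)P_n(1)+\tfrac12(q-1)^2\ge q\,b_n-\eta-2\eta^2.
\label{eq:linear}
\ee

{\em Step 3: large flows.} Let $Q=2^j$ with $0\le j\le T-1$, and $n=T-j$. Let $\theta_i$ be the arithmetic mean of the $2^{i-1}$ thresholds at depth $i$. At that depth, write $q_u=2^{1-i}Q+\delta_u$, with $\sum_u\delta_u=0$. The cost of level $i$ is then
\[
2^{-i}Q^2+Q\theta_i+\sum_{|u|=i}\left(\tfrac12\delta_u^2+\tau_u\delta_u\right).
\]
The last sum vanishes for even splitting, and is always at least $-2^{i-2}K^2$. Below depth $j$ there are $2^j$ sub-networks of height $n$. Even splitting of the first $j$ levels sends a unit flow into each of them, at cost at most $b_n+\eta$. For any splitting, their costs obey Eq.~(\ref{eq:linear}). With $\langle\cdot\rangle$ the arithmetic mean over these sub-networks, we get
\be
-\frac{K^2}2-\langle\eta+2\eta^2\rangle\le A_T(Q)-(Q-1)-\sum_{i\le j}\theta_i-b_n\le\langle\eta\rangle.
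\ee
Here $\sum_{i\le j}\theta_i$ has mean $j\overline\tau$ and variance at most $2K^2$. Also $j\overline\tau+b_n=B_T(Q)$, and $Q-1$ is within $1$ of $Q/(2\kappa_T)$. Thus
\be
\rho(Q)\equiv A_T(Q)-\frac Q{2\kappa_T}=\frac1Q\int_0^QR_T(Q')\,dQ'
\qquad\text{satisfies}\qquad\E|\rho(Q)-B_T(Q)|\le C
\label{eq:rho}
\ee
for these values of $Q$. The same bound holds for $Q\le2$ by Eq.~(\ref{eq:L2}). Since $\rho$ is non-decreasing by Eq.~(\ref{eq:R}), it extends to all $Q\le2^{T-1}$. For larger $Q$, even splitting of all levels gives $\rho(2^{T-1})\le\rho(Q)\le\sum_{i\le T}\theta_i$. So Eq.~(\ref{eq:rho}) holds for every $Q>0$.

{\em Step 4: differentiation.} By Eq.~(\ref{eq:R}),
\[
\rho(Q)\le R_T(Q)\le2\rho(2Q)-\rho(Q),\qquad0\le QR_T'(Q)\le2\big[R_T(Q)-R_T(Q/2)\big].
\]
The first pair of inequalities gives $\E|R_T(Q)-B_T(Q)|\le C$, and the second then gives $\E[QR_T'(Q)]\le C$. Since $R_T'=1/\keff-1/\kappa_T$ and $\Peff=R_T-QR_T'$, the three bounds follow.
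\end{proof}

\paragraph{Effective offset.}
In the original units, Theorem~\ref{th:global} implies that, in mean,
\be
\frac{\Peff}T\to\gamma+a\,(\overline\tau-\gamma)\qquad\text{when }\frac{\log_2Q}T\to a\in[0,1].
\label{eq:offset}
\ee
The offset per level therefore moves away from its ground state value only when the flow is exponentially large in $T$. This quantifies the slow drift reported in Refs.~\cite{Schimmenti,MR}.

\paragraph{Approach to the Newtonian permeability.}
Fix $\beta_cQ=s\ge1$ and let $T\to\infty$ in Eq.~(\ref{eq:global}). Theorem~\ref{th:crossover}, Fatou's lemma and Eq.~(\ref{eq:kbound}) give
\be
\overline{\Big|F^{-1}(s)-2s-\frac{\beta_c(\overline\tau-\gamma)}{\ln2}\ln s\Big|}\le C,\qquad
\frac1s\le\overline{\Big(\frac1{\kappa_\infty(s)}\Big)}-2\le\frac Cs\,.
\label{eq:larges}
\ee
For uniform thresholds, the constants tabulated in Ref.~\cite{MR} give about $2.39$ for the coefficient of $\ln s$.

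In particular, $\kappa_\infty$ increases from $0$ to $\frac12$ almost surely. References~\cite{Schimmenti,MR} measured the number $\nch_{\text{SAT}}$ of channels needed to reach $\keff\geq0.4$. By Corollary~\ref{cor:kappa}, $\nch_{\text{SAT}}/T$ converges in probability to $\kappa_\infty^{-1}(0.4)$, which is finite and at least~$2$.


\section{Conclusion}
\label{sec:conclusion}

We have described the flow of a yield stress fluid on a deep binary tree over the whole range of flow rates.
\begin{itemize}
\item For $Q$ of order $1/T$, channels open according to a Yule process. The formulas predicted in Ref.~\cite{Schimmenti} and tested in Ref.~\cite{MR} are exact as $T\to\infty$.

\item For $1/T\ll Q\lesssim1$, the number of open channels is asymptotic to $\beta_cTQ$. Around the pressure $\gamma T+\frac5{2\beta_c}\ln T$, the flow curve converges to the random function defined by Eqs.~(\ref{eq:limit}) and~(\ref{eq:F}). The inverse permeability approaches its Newtonian value with a mean correction of order $T/\nch$.

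\item For all $Q$ and $T$, the pressure and the offset follow from Eq.~(\ref{eq:B}) up to a bounded mean error. To leading order, each doubling of a large flow changes the cost of one level from $\gamma$ to $\overline\tau$.
\end{itemize}

Our assumption on $p(\tau)$ does not cover the Gaussian thresholds simulated in Ref.~\cite{Schimmenti}. It covers the continuum limit of the integer thresholds of Ref.~\cite{MR}, but not the integer model itself, in which exact degeneracies affect the count of open channels. We have also not determined the rate of convergence in Theorems~\ref{th:onset} and~\ref{th:crossover}, which the simulations show to be slow. Finally, the variational formulation holds on any graph, and may help to decide which of these features survive in finite dimension.


\appendix

\section{Uniform integrability of the number of open channels}
\label{app:UI}

Fix $x>0$, write $\nch=\nch(P_0+x)$, and let
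\[
G=\B\cap\left\{-3\ln T\le P_0-m_T\le\tfrac1{20}\ln T\right\}.
\]
Let $N_y$ be the number of $u\in\U$ with $M^u<m_T+y$, and $N=N_{P_0-m_T+x}$. Lemma~\ref{lem:exc} at the level $\frac1{10}\ln T$ shows that $\nch\le N+\Nexc$ on $G$ for large $T$, with $\E[\Nexc;G]\to0$. It is thus enough to prove that $\E[N^2;G]$ is bounded and that $\E[\nch;G^c]\to0$.

\paragraph{Typical samples.}
Let $\lambda_y=\E[N_y|\F_k]$. By Eq.~(\ref{eq:leaders}), $\frac12Z_Te^y\le\lambda_y\le2Z_Te^y$ for $|y|\le4\ln T$. If $\lfloor P_0-m_T\rfloor=r$, then $N_r=0$ and $N\le N_{r+1+x}$. Expand $N_{r+1+x}^2$ as a sum over pairs of elements of $\U$, and in each term impose $M^u\ge m_T+r$ only on the other elements. Conditional independence gives
\[
\E\big[N_{r+1+x}^2;\,N_r=0\,\big|\,\F_k\big]\le\big(\lambda_{r+1+x}+\lambda_{r+1+x}^2\big)\,e^{2-\lambda_r}.
\]
Summing over the values of $r$ allowed by $G$,
\[
\E[N^2;G\,|\,\F_k]\le C\sum_{r\in\mathbb Z}\big(Z_Te^r+Z_T^2e^{2r}\big)\,e^{-Z_Te^r/2}.
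\]
The last sum is a continuous periodic function of $\ln Z_T$ (and vanishes if $Z_T=0$), so it is bounded by a constant.

\paragraph{Rare samples.}
Open channels have $V(\alpha)<P_0+x$, so $\nch\le\sum_\alpha e^{P_0+x-V(\alpha)}$. By Eq.~(\ref{eq:spine}),
\[
\E[\nch;G^c]\le e^x\,\tilde\E[e^{P_0};G^c].
\]
Under $\tilde\P$, every throat $u$ with $|u|<T$ has a child off the spine. The sub-network fed by that child has the original law and is independent of $\F_{|u|}$. We split $G^c$ into three parts.

The event $P_0<m_T-3\ln T$ contributes at most $T^{-3/2}$.

The event $P_0>m_T+\frac1{20}\ln T$ contributes $o(1)$. Indeed, $P_0$ exceeds the ground state energy of the off-spine sub-network below $o$ by at most $K$, so Eq.~(\ref{eq:uppertail}) also holds under $\tilde\P$.

On the remaining part, $e^{P_0}\le T^2$, $P_0\ge m_T-3\ln T$, and $\B$ fails. Let $u$ be the first throat with $V(u)<-L$, in order of depth and then from left to right. It is not an outlet, since $P_0>-L$. The off-spine sub-network below $u$ must then have ground state energy at least $m_T-3\ln T+L$. By Eq.~(\ref{eq:uppertail}), this has probability at most $C\exp(-e^{cL/2})=o(T^{-2})$.


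\section{Viscous pressure drop far from the inlet}
\label{app:drop}

We prove Eq.~(\ref{eq:drop}). Fix $b\ge1$ and let $\ell\geq2$. Constants may depend on $b$ and $y$, but not on $\ell$. Following the usual truncation of the derivative martingale~\cite{BK}, set
\[
\pi(v)=\big(V(v)+b+K\big)\,e^{-V(v)}\,\one_{\{V(v_i)\ge-b\ \text{for all}\ i\le|v|\}}.
\]
The steps of $S$ are centered and at least $-K$. Hence the sum of $\pi$ over the two children of $v$ has conditional mean at most $\pi(v)$. By iteration, for $j\ge|v|$,
\be
\E\Big[\sum_{u\succeq v,\ |u|=j}\pi(u)\,\Big|\,\F_{|v|}\Big]\le\pi(v),\qquad\E\sum_{|u|=j}\pi(u)\le C.
\label{eq:super}
\ee
With probability at least $1-e^{-b}$, all $u\in\U$ have $\pi(u)>0$. The weights $\omega_u$ of Eq.~(\ref{eq:X}) are independent given $\F_k$, and when $\pi(u)>0$, Eq.~(\ref{eq:au}) gives
\be
\E[\omega_u|\F_k]\le C\pi(u),\qquad\E[\omega_u^2|\F_k]\le C\pi(u)/\Lambda.
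\label{eq:omega}
\ee
Call a throat $v$ with $\pi(v)>0$ {\em good} if $V(v_i)\ge3\ln i$ for all $\ell<i\le|v|$, and {\em bad} otherwise.

\paragraph{Bad throats.}
By Eqs.~(\ref{eq:omega}) and~(\ref{eq:super}), and then Eqs.~(\ref{eq:spine}) and~(\ref{eq:ballot}),
\be
\E\sum_{u\in\U\ \text{bad}}\omega_u\le C\sum_{i>\ell}\E\sum_{|v|=i}\pi(v)\one_{\{V(v)<3\ln i\}}\le C\sum_{i>\ell}\frac{\ln^3i}{i^{3/2}}.
\label{eq:bad}
\ee

\paragraph{Good throats.}
Let $W(v)$ be the sum of $\omega_u$ over the good $u\in\U$ with $u\succeq v$. Exchanging the sums and using the Cauchy--Schwarz inequality,
\be
\sum_{u\in\U\ \text{good}}\omega_u\Delta_u=\sum_{\ell<|v|\le k}W(v)\,q_v\le
\bigg(\frac\Lambda T\sum_{\ell<|v|\le k}W(v)^2\bigg)^{1/2}\bigg(\frac T\Lambda\sum_vq_v^2\bigg)^{1/2}.
\label{eq:CS}
\ee
The last factor does not depend on $\ell$, and it is tight by Eq.~(\ref{eq:energy}).

In $\sum W(v)^2$, a pair $(u,u')$ whose last common throat has depth $i$ is counted $(i-\ell)_+$ times. The pairs with $u=u'$ contribute at most $Ck/\Lambda$ in mean. Consider the pairs whose last common throat is $v$, with $\ell<|v|=i<k$. The two sub-trees below $v$ are independent, so Eqs.~(\ref{eq:omega}) and~(\ref{eq:super}) bound their mean contribution given $\F_i$ by $Ci\,\pi(v)^2$. Such a throat $v$ is good, and hence $\pi(v)\le Ci^{-3}\ln i$. Using Eq.~(\ref{eq:super}) once more, together with $\Lambda\le T$,
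\be
\E\bigg[\frac\Lambda T\sum_{\ell<|v|\le k}W(v)^2\bigg]\le C\,\frac kT+C\sum_{i>\ell}\frac{\ln i}{i^2}.
\label{eq:good}
\ee

Outside an event of probability $e^{-b}$, we have $X\le\sum_{\text{bad}}\omega_u+\sum_{\text{good}}\omega_u\Delta_u$. Equations~(\ref{eq:bad})--(\ref{eq:good}) and Markov's inequality then give $\limsup_\ell\limsup_T\P(X>\epsilon)\le e^{-b}$. Letting $b\to\infty$ proves Eq.~(\ref{eq:drop}).


\end{document}
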